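\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\R{{\mathbb R}}
\def\DD{{\mathcal D}}
\def\FF{{\mathcal F}}
\def\TT{{\mathcal T}}
\def\eps{{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\Nt{|\hskip-0.04cm|\hskip-0.04cm|}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Keller-Segel equation]{Short proofs of uniqueness and self-similar
stability for the parabolic-parabolic Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main theorems of Carrapatoso and Mischler on the
parabolic-parabolic Keller-Segel equation in the plane.

(1) Free energy solutions are unique, are smooth for positive times and satisfy the
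free energy identity. We estimate the density in $L^2_{t,x}$ and the drift in
$L^4_{t,x}$. Uniqueness then follows from one convolution inequality, and needs no
regularity theory.

(2) In the quasi parabolic-elliptic regime, the self-similar profile is exponentially
stable under radial perturbations in $H^1_k\times H^2$. An $L^1$ estimate on the
cumulated mass replaces all spectral analysis, including that of the
parabolic-elliptic equation. We reach the endpoint rate $e^{-t/2}$, for any $k>3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The KS equation and earlier work}
We consider the Keller-Segel (KS) model of chemotaxis
\begin{equation}\label{eq:KS}
\begin{aligned}
\partial_t f&=\Delta f-\nabla\cdot(f\nabla u)&&\text{in }(0,\infty)\times\R^2,\\
\eps\partial_t u&=\Delta u+f-\alpha u&&\text{in }(0,\infty)\times\R^2,
\end{aligned}
\end{equation}
with parameters $\eps>0$, $\alpha\ge0$ and initial datum $(f_0,u_0)$. The cells, of
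density $f$, diffuse and climb the gradient of a chemical $u$ which they produce.

For a mass below $8\pi$, Calvez and Corrias \cite{CC} constructed global weak
solutions; see Hosono \cite{Ho} for the critical mass. Uniqueness is known for bounded
densities \cite{CLM} and in classes of mild solutions \cite{CEM,Ho}. Self-similar
solutions are studied in \cite{NSY,BCD,CEM}. Their exponential stability in the
parabolic-elliptic case $\eps=0$ is due to Campos, Dolbeault \cite{CD} and Ega\~na,
Mischler \cite{EM}.

Carrapatoso and Mischler \cite{CM} proved two main theorems: uniqueness in the whole
class of weak solutions, and radial stability of the self-similar profile for small
$\eps$. With Alvarez Borges \cite{ACM}, they later obtained stability without symmetry,
in other norms. The purpose of this paper is to prove both theorems of \cite{CM} by
direct estimates. No result of \cite{CM,ACM,CD,EM} is used.

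\subsection{Main results and methods}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and we set
$\la x\ra:=(1+|x|^2)^{1/2}$ and $Q_T:=(0,T)\times\R^2$. The free energy and its
dissipation are
\begin{align*}
\FF&:=\int f\log f-\int fu+\frac12\int|\nabla u|^2+\frac\alpha2\int u^2,\\
\DD&:=\int|j|^2+\frac1\eps\int|\Delta u+f-\alpha u|^2,
\qquad j:=2\nabla\sqrt f-\sqrt f\,\nabla u .
\end{align*}
Here $j$ gives its usual meaning to the expression $\sqrt f\,\nabla(\log f-u)$. Let
$\mathcal U:=H^1$ if $\alpha>0$ and $\mathcal U:=L^1\cap\dot H^1$ if $\alpha=0$. By
Nash's inequality, $\mathcal U\subset H^1$ in both cases. The initial data satisfy
\begin{equation}\label{eq:data}
f_0,u_0\ge0,\qquad u_0\in\mathcal U,\qquad
f_0\,\bigl(1+\log\la x\ra^2+|\log f_0|+u_0\bigr)\in L^1,
\end{equation}
and $M:=\int f_0$ is the mass. We use the notion of solution of
\cite[Definition 1.1]{CM}.

\begin{defin}\label{def:sol}
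A weak solution is a pair $(f,u)$ of nonnegative functions such that $f$ is continuous
in time with values in distributions, $\int f(t)=M$ for all $t$, and for every $T>0$:

(i) $u\in L^\infty(0,T;\mathcal U)$, $fu\in L^\infty(0,T;L^1)$ and
\[
\sup_{[0,T]}\FF+\sup_{[0,T]}\int f\log\la x\ra^2+\int_0^T\DD\,dt<\infty;
\]

(ii) the equations $\partial_tf=\nabla\cdot(\sqrt f\,j)$ and
$\eps\partial_tu=\Delta u+f-\alpha u$, with initial datum $(f_0,u_0)$, hold against
test functions in $C^2_c([0,T)\times\R^2)$.
\end{defin}

\begin{theo}[{\cite[Theorem 1.3]{CM}}]\label{theo:uniq}
Assume \eqref{eq:data} and $M<8\pi$. There is at most one weak solution. It is smooth
for $t>0$, and $f$, $u$ and all their derivatives are bounded on $[t_0,T]\times\R^2$
whenever $0<t_0<T<\infty$. Moreover,
\begin{equation}\label{eq:small}
\forall\,q\in(1,\infty],\qquad t^{1-1/q}\,\|f(t)\|_q\to0\quad\text{as }t\to0,
\end{equation}
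and
\begin{equation}\label{eq:FE}
\forall\,t\ge0,\qquad\FF(t)+\int_0^t\DD(s)\,ds=\FF(f_0,u_0).
\end{equation}
\end{theo}

In \cite{CM} the regularity is written $f,u\in C^2_b((0,\infty)\times\R^2)$. This has
to be read locally in time, as it is proved there: a bound up to $t=0$ would force
$f_0\in L^\infty$.

The proof in \cite{CM} goes from the Fisher information, through DiPerna-Lions
renormalization and maximal regularity in an Orlicz space, to $L^p$ bounds and to
\eqref{eq:small}. Only then are two solutions compared. We observe that the very first
bound in this chain, namely $f,\Delta u\in L^2(Q_T)$, already gives uniqueness. Indeed
it places $(f,\nabla u)$ in the scale invariant space $L^2(Q_T)\times L^4(Q_T)$, where
one can argue as Fabes, Jones and Rivi\`ere \cite{FJR} did for the Navier-Stokes
equation. The same convolution inequality gives smoothness and \eqref{eq:small}. For
that first bound we keep the classical idea, used in \cite{CC,CM}, that the entropy
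makes the mass of $\{f>A\}$ small.

\medskip
For the long time behaviour we take $\alpha=0$. In the self-similar variables
\begin{equation}\label{eq:change}
g(t,x):=e^tf(e^t-1,e^{t/2}x),\qquad v(t,x):=u(e^t-1,e^{t/2}x),
\end{equation}
the system becomes
\begin{equation}\label{eq:resc}
\partial_tg=\Delta g+\nabla\cdot\bigl(\tfrac12xg-g\nabla v\bigr),\qquad
\eps\partial_tv=\Delta v+g+\tfrac\eps2\,x\cdot\nabla v .
\end{equation}
For $\eps\in(0,1/2)$ and $M\in(0,8\pi)$, it has a smooth radial steady state
$(G_\eps,V_\eps)$ with $G_\eps>0$ and $\int G_\eps=M$, unique up to adding a constant
to $V_\eps$ \cite{NSY,BCD,CEM}. We use nothing else about this \emph{self-similar
profile}. Let $\|h\|_{L^p_k}:=\|\la x\ra^kh\|_p$ and
$\|h\|_{H^i_k}^2:=\sum_{|\gamma|\le i}\|\partial^\gamma h\|_{L^2_k}^2$, and set
\[
\Nt(g,v)\Nt:=\|g\|_{H^1_k}+\|v\|_{H^2}.
\]

\begin{theo}\label{theo:stab}
Let $M\in(0,8\pi)$ and $k>3$. There are $\eps^*,\delta^*,C>0$, depending only on $M$
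and $k$, with the following property. If $\eps\in(0,\eps^*)$ and $(g_0,v_0)$ is radially
symmetric with
\[
\delta:=\Nt(g_0,v_0)-(G_\eps,V_\eps)\Nt\le\delta^*,\qquad\int g_0=M,
\]
then the solution of \eqref{eq:resc} starting from $(g_0,v_0)$ is global and
\[
\Nt(g(t),v(t))-(G_\eps,V_\eps)\Nt\le C\,\delta\,e^{-t/2}\qquad\forall\,t\ge0.
\]
\end{theo}

This contains \cite[Theorem 1.4]{CM}, where $k>7$ and the rate is $e^{at}$ for every
$a>-1/2$. The data need not satisfy \eqref{eq:data}. The solution meant is the strong
solution of Appendix~\ref{app:local}, which agrees with the weak solution whenever the
latter is defined.

Both \cite{CM} and \cite{ACM} start from the spectral gap of the parabolic-elliptic
equation, prove that the profiles converge as $\eps\to0$, and transfer the gap by a
perturbation argument. We need none of these three steps. Let $m$ be the cumulated mass
of $g-G_\eps$. When its equation is multiplied by $\sign m$, the two aggregation terms
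cancel up to $O(\eps)$, and the explicit decay rate $1-2\eps$ appears
(Lemma~\ref{lem:L1}). This adapts the $L^1$ contraction for cumulated masses known when
$\eps=0$, see Biler, Karch, Lauren\c cot and Nadzieja \cite{BKLN1,BKLN2}. The unknown
$w$ below and the weighted energy computation come from \cite{CM}, and the idea of
estimating the two components separately before coupling them comes from \cite{ACM}.
Radial symmetry is essential to our argument, so we do not recover the nonradial
theorem of \cite{ACM}.

\medskip
Section~\ref{sec:apost} contains the estimates on weak solutions, and
Section~\ref{sec:uniq} completes the proof of Theorem~\ref{theo:uniq}. In
Section~\ref{sec:self} we bound the profile and prove three estimates on a
perturbation. They are combined in Section~\ref{sec:nl} to give
Theorem~\ref{theo:stab}.

\section{Local in time a posteriori estimates}\label{sec:apost}

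\subsection{Classical inequalities}
We use the Sobolev, Ladyzhenskaya and Trudinger inequalities in $\R^2$ (see \cite{Ruf}
for the last one):
\[
\|\psi\|_2\le\|\nabla\psi\|_1,\qquad
\|\psi\|_4^2\le C\|\psi\|_2\|\nabla\psi\|_2,\qquad
\sup_{\|\psi\|_{H^1}\le1}\int(e^{\psi^2}-1)<\infty .
\]
Let $\Gamma(t,x):=(4\pi t)^{-1}e^{-|x|^2/4t}{\bf 1}_{t>0}$ and
$\Gamma_\eps(t,x):=\eps^{-1}e^{-\alpha t/\eps}\Gamma(t/\eps,x)$ be the fundamental
solutions of $\partial_t-\Delta$ and $\eps\partial_t-\Delta+\alpha$. Convolutions with
them are in $(t,x)$, functions being extended by zero to $t<0$. We have
\begin{equation}\label{eq:kernel}
\Gamma,\Gamma_\eps\in L^p(Q_1)\ \text{ for }1\le p<2,\qquad
\nabla\Gamma,\nabla\Gamma_\eps\in L^p(Q_1)\ \text{ for }1\le p<4/3 .
\end{equation}
The two gradients are bounded by $C(|x|+|t|^{1/2})^{-3}$, which belongs to the weak
space $L^{4/3,\infty}(\R^3)$. The weak Young inequality \cite[Section 4.3]{LL}
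therefore gives
\begin{equation}\label{eq:Y}
\|\nabla\Gamma*\psi\|_{L^q(Q_T)}+\|\nabla\Gamma_\eps*\psi\|_{L^q(Q_T)}
\le C\|\psi\|_{L^p(Q_T)},\qquad\frac1q=\frac1p-\frac14,\quad1<p<4 .
\end{equation}
All these bounds are uniform in $T>0$ and $\alpha\ge0$.

\subsection{A posteriori estimates}
In this paragraph $(f,u)$ is a weak solution.

\begin{prop}\label{prop:L2}
For every $T>0$,
\[
f,\ \Delta u,\ \partial_tu,\ \nabla\sqrt f\in L^2(Q_T),\qquad\nabla u\in L^4(Q_T).
\]
In particular $\sqrt f\,j=\nabla f-f\nabla u$, and \eqref{eq:KS} holds in the sense of
distributions.
\end{prop}

\begin{proof}
The bounds on $\FF$ and $\int fu$ control $\int f\log f$ from above. Since
$f(\log f)_-\le f\log\la x\ra^4+\la x\ra^{-4}$, for almost every $t\in(0,T)$ we have
\[
\int f(\log f)_++\|u\|_{H^1}\le C,\qquad\DD<\infty,
\]
with $C$ independent of $t$. Fix such a time. For $1<A<K$ let $f_K:=\min(f,K)$. The
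gradient of $(f_K-A)_+$ is $(\sqrt f\,j+f\nabla u){\bf 1}_{A<f<K}$, and
$\|\min(f,A)\|_2^2\le AM$. By Sobolev's inequality,
\begin{equation}\label{eq:fK}
\|f_K\|_2\le\sqrt{AM}+\sqrt{M\DD}+\int_{f>A}f_K|\nabla u| .
\end{equation}
First choose $A$, depending on $t$, such that $\|{\bf 1}_{f>A}\nabla u\|_2\le1/2$.
Absorbing the last term and letting $K\to\infty$, we find $f(t)\in L^2$. Hence
$u(t)\in H^2$, and by Ladyzhenskaya's inequality
\begin{equation}\label{eq:u4}
\|\nabla u\|_4^2\le C\|\Delta u\|_2\le C\bigl(1+\sqrt\DD+\|f\|_2\bigr).
\end{equation}
Now use \eqref{eq:fK} with $K=\infty$ and any $A>1$. Its last term is at most
\[
\Bigl(\int_{f>A}f\Bigr)^{1/2}\|f\|_2^{1/2}\,\|\nabla u\|_4
\le\frac{C}{\sqrt{\log A}}\bigl(1+\sqrt\DD+\|f\|_2\bigr).
\]
For $A$ large, this time independent of $t$, we obtain $\|f\|_2^2\le C(1+\DD)$, which
is integrable on $(0,T)$. The bounds on $u$ follow from \eqref{eq:u4} and the equation.
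Finally $2\nabla\sqrt f=j+\sqrt f\,\nabla u\in L^2(Q_T)$.
\end{proof}

The next two lemmas are not needed for uniqueness.

\begin{lem}\label{lem:reg}
We have $f,u\in C^\infty((0,\infty);H^\sigma)$ for all $\sigma\ge0$, and
$t\|f(t)\|_\infty\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Let $b:=\nabla u$ and
$N(t_0,t_1):=\|f\|_{L^2((t_0,t_1)\times\R^2)}+\|b\|_{L^4((t_0,t_1)\times\R^2)}$.

\smallskip\noindent{\it Step 1. Boundedness.}
Assume that $N:=N(0,1)\le N_0$, where $N_0$ is small and depends only on $\eps$.
Duhamel's formula for $tf$, $tb$ and $t^2f$ reads
\begin{gather*}
tf=\Gamma*f-\nabla\Gamma*(tf\,b),\qquad
tb=\eps\,\Gamma_\eps*b+\nabla\Gamma_\eps*(tf),\\
t^2f=2\,\Gamma*(tf)-\nabla\Gamma*(tf\;tb).
\end{gather*}
By \eqref{eq:kernel}, $\Gamma*f$ has norm at most $CN$ in $L^2\cap L^8(Q_1)$. By
\eqref{eq:Y} with $p=4/3$ and $p=8/3$, the operator $\psi\mapsto\nabla\Gamma*(\psi b)$
has norm at most $CN_0\le1/2$ on both $L^2(Q_1)$ and $L^8(Q_1)$. So the Neumann series
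which gives $tf$ in $L^2$ also converges in $L^8$, and $\|tf\|_{L^8(Q_1)}\le CN$. The
second and third formulas, with \eqref{eq:kernel} and H\"older's inequality, then give
in turn $|tb|\le CN$ and $|t^2f|\le CN$ on $Q_1$.

The change of unknowns
$(f,u)\mapsto(\lambda f,u)(t_0+\lambda t,\sqrt\lambda\,x)$ preserves the two norms in
$N$, and it preserves \eqref{eq:KS} up to replacing $\alpha$ by $\lambda\alpha$. Thus,
whenever $N(t_0,t_0+\lambda)\le N_0$,
\begin{equation}\label{eq:Linfty}
\lambda f+\sqrt\lambda\,|b|\le CN(t_0,t_0+\lambda)
\quad\text{a.e. on }(t_0+\lambda/2,t_0+\lambda)\times\R^2 .
\end{equation}
By Proposition~\ref{prop:L2} this applies to all sufficiently short subintervals of
$(0,T)$. As $f$ is bounded in $L^1$ and $b$ in $L^2$, we get
$f,b\in L^\infty_{loc}((0,\infty);L^2\cap L^\infty)$.

\smallskip\noindent{\it Step 2. Derivatives.}
Suppose that $f,b\in L^\infty_{loc}((0,\infty);H^\sigma)$ for some $\sigma\ge0$. The
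same holds for $fb$, because $H^\sigma\cap L^\infty$ is an algebra. For bounded $t$,
the operator $\nabla e^{t\Delta}$ maps $H^\sigma$ to $H^{\sigma+1/2}$ with norm
$O(t^{-3/4})$. Duhamel's formula from a positive time thus gives
$f,b\in L^\infty_{loc}((0,\infty);H^{\sigma+1/2})$. By induction this holds for all
$\sigma$, and the equations provide the time derivatives. Finally \eqref{eq:Linfty}
with $t_0=0$ gives $t\|f(t)\|_\infty\le CN(0,t)\to0$.
\end{proof}

\begin{lem}\label{lem:FE}
The free energy identity \eqref{eq:FE} holds.
\end{lem}

\begin{proof}
Fix $t>0$. Let $J:=\sqrt f\,j$, which lies in $L^2(0,t;L^1)\cap L^{4/3}(Q_t)$. A
superscript $n$ denotes convolution in $x$ with an even nonnegative mollifier $\rho_n$.
Then $\partial_tf^n=\nabla\cdot J^n$, $f^n(0)=f_0^n$ and $f^n\in H^1(0,t;H^1)$.

\smallskip\noindent{\it Step 1. The entropy.}
For $\eta>0$ let $\beta_\eta(s):=(s+\eta)\log(1+s/\eta)-s$. This function is convex,
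with $\beta_\eta(0)=\beta_\eta'(0)=0$ and $\beta_\eta''(s)=1/(s+\eta)$. The chain rule
gives
\[
\Bigl[\int\beta_\eta(f^n)\Bigr]_0^t=-\iint_{Q_t}\frac{J^n\cdot\nabla f^n}{f^n+\eta}.
\]
Let $n\to\infty$. On the left we pass to the limit by Jensen's inequality and Fatou's
lemma. On the right, the Cauchy-Schwarz inequality bounds the absolute value of the
integrand by $\rho_n*(|j|^2+|\nabla\sqrt f|^2)$, which converges in $L^1(Q_t)$, so we
may pass to the limit there too. Next, $\beta_\eta(s)+(1+\log\eta)s$ decreases to
$s\log s$ as $\eta\downarrow0$. Using the conservation of mass, and monotone and
dominated convergence, we get
\begin{equation}\label{eq:FE1}
\Bigl[\int f\log f\Bigr]_0^t=-\iint_{Q_t}j\cdot2\nabla\sqrt f .
\end{equation}

\smallskip\noindent{\it Step 2. The other terms.}
Since $u\in L^2(0,t;H^2)\cap H^1(0,t;L^2)\subset C([0,t];H^1)$, we have
\begin{equation}\label{eq:FE2}
\Bigl[\frac12\int(|\nabla u|^2+\alpha u^2)-\int f^nu\Bigr]_0^t
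=\iint_{Q_t}\bigl\{J^n\cdot\nabla u-(\Delta u+f^n-\alpha u)\,\partial_tu\bigr\}.
\end{equation}
The right side converges by Proposition~\ref{prop:L2}. At times $0$ and $t$, Young's
inequality $f|\psi|\le\beta_1(f)+e^{|\psi|}-1-|\psi|$ and Trudinger's inequality show
that $\psi\mapsto\int f\psi$ is continuous on $H^1$. Hence
$\int f^nu=\int fu^n\to\int fu$. Adding \eqref{eq:FE1} to the limit of \eqref{eq:FE2}
gives \eqref{eq:FE}.
\end{proof}

\section{Uniqueness - Proof of Theorem~\ref{theo:uniq}}\label{sec:uniq}

\begin{prop}\label{prop:uniq}
Two distributional solutions of \eqref{eq:KS} on $Q_T$ with the same initial datum, and
with $f_i,u_i\in L^2(Q_T)$ and $\nabla u_i\in L^4(Q_T)$ for $i=1,2$, coincide.
\end{prop}

\begin{proof}
The differences $F:=f_1-f_2$ and $U:=u_1-u_2$ satisfy
\[
U=\Gamma_\eps*F,\qquad F=-\nabla\Gamma*(F\nabla u_1+f_2\nabla U).
\]
Suppose that $F$, and hence $U$, vanishes for $t<t_0$, as is the case for $t_0=0$. Let
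$Q:=(t_0,t_1)\times\R^2$. By \eqref{eq:Y} with $p=2$ we have
$\|\nabla U\|_{L^4(Q)}\le C\|F\|_{L^2(Q)}$. By \eqref{eq:Y} with $p=4/3$,
\[
\|F\|_{L^2(Q)}\le C\|F\nabla u_1+f_2\nabla U\|_{L^{4/3}(Q)}
\le C\bigl(\|\nabla u_1\|_{L^4(Q)}+\|f_2\|_{L^2(Q)}\bigr)\|F\|_{L^2(Q)} .
\]
Cut $(0,T)$ into finitely many intervals on which the last coefficient is less than
$1$. Then $F$ and $U$ vanish on each of them in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:uniq}]
Uniqueness follows from Propositions~\ref{prop:L2} and \ref{prop:uniq}.
Lemma~\ref{lem:reg} gives the smoothness, and also \eqref{eq:small}, since
$t^{1-1/q}\|f\|_q\le M^{1/q}(t\|f\|_\infty)^{1-1/q}$. Lemma~\ref{lem:FE} gives
\eqref{eq:FE}.
\end{proof}

\section{Self-similar solutions and their perturbations}\label{sec:self}

From now on $\alpha=0$, $0<\eps\le1/8$, and $(G,V):=(G_\eps,V_\eps)$. The constants $C$
depend only on $M\in(0,8\pi)$ and $k>3$. A prime denotes the derivative in $r=|x|$, and
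we identify a radial vector field with its radial component.

\subsection{Bounds on the profile}
As in \cite{BCD}, we work with the cumulated quantities $P(r):=\int_0^rG(s)\,s\,ds$ and
$n(r):=-rV'(r)$. The stationary equations read
\begin{equation}\label{eq:profile}
G'=-\Bigl(\frac nr+\frac r2\Bigr)G,\qquad n'+\frac\eps2\,rn=rG,\qquad n(0)=0 .
\end{equation}

\begin{lem}\label{lem:profile}
We have $0\le n\le4$ and
\[
G+|\nabla G|\le C\la x\ra e^{-|x|^2/4},\qquad|\nabla V|\le C\la x\ra^{-1},\qquad
|\Delta V|\le G+2\eps .
\]
\end{lem}

\begin{proof}
Let $\mu:=M/2\pi<4$. The second equation in \eqref{eq:profile} gives
\begin{equation}\label{eq:n}
0\le n(r)=\int_0^re^{\eps(s^2-r^2)/4}G(s)\,s\,ds\le P(r)\le\mu,
\end{equation}
and the first one then gives $G\le G(0)e^{-r^2/4}$. Since $n\le G(0)r^2/2$ and
$\Delta V=\eps n/2-G$, it only remains to bound $G(0)$. We have
$(r^2G)'=(2-n-r^2/2)P'$. Integrating and using $n\le P$, we get
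\[
rP'=r^2G\ge2P-\tfrac12P^2-\tfrac12r^2P .
\]
For $y:=r^2/P$ this says $y'\le\frac r2(1+y)$, and $y(0+)=2/G(0)$. Hence
\[
1+r^2/\mu\le1+y(r)\le\bigl(1+2/G(0)\bigr)e^{r^2/4}.
\]
At $r^2=4-\mu$ we find $2/G(0)\ge(4/\mu)e^{\mu/4-1}-1>0$.
\end{proof}

By \eqref{eq:n}, $n\le Ce^{-\eps r^2/4}$. Adding the same constant to $v$ and $V$, we
may thus assume that $V$ vanishes at infinity, and then $V\in H^2$.

\subsection{Equations for the perturbation}
Let $(g_0,v_0)\in H^1_k\times H^2$ be radial with $\int g_0=M$. By
Appendix~\ref{app:local}, it generates a maximal solution $(g,v)$ on an interval
$[0,T^*)$, which is radial and has mass $M$. The differences $h:=g-G$ and $z:=v-V$ solve
\begin{equation}\label{eq:h}
\partial_th=Lh-\nabla\cdot R,\qquad
\partial_tz=\tfrac1\eps(\Delta z+h)+\tfrac12x\cdot\nabla z,
\end{equation}
where $Lh:=\Delta h+\frac12\nabla\cdot(xh)$ and $R:=h\nabla V+(G+h)\nabla z$. We define
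\[
m(r):=\int_0^rh(s)\,s\,ds,\quad\Lambda:=\int_0^\infty|m|\,r\,dr,\quad
\phi(r):=\int_r^\infty m(s)\,\frac{ds}s,\quad w:=z-\phi,
\]
so that $r\phi'=-m$ and $-\Delta\phi=h$. Since $\int h=0$, the Cauchy-Schwarz
inequality gives $|m|\le C\min(r,r^{1-\ell})\|h\|_{L^2_\ell}$ for $\ell=k$ and
$\ell=k-1$. As $k>3$, it follows that
\begin{equation}\label{eq:phi}
\Lambda\le C\|h\|_{L^2_k},\qquad
\|\phi\|_{H^2}\le C(\|\phi\|_2+\|h\|_2)\le C\|h\|_{L^2_{k-1}} .
\end{equation}
Integrating the first equation of \eqref{eq:h} over a disc, we get
\begin{equation}\label{eq:m}
\partial_tm=r\bigl(h'+\tfrac12rh-R\bigr).
\end{equation}
Dividing by $r$ and integrating once more gives
$\partial_t\phi=-h+\frac12x\cdot\nabla\phi-\int_r^\infty R\,ds$. Therefore
\begin{equation}\label{eq:w}
\partial_tw=\tfrac1\eps\Delta w+\tfrac12x\cdot\nabla w+S,\qquad
S:=h+\int_r^\infty R\,ds .
\end{equation}

\subsection{Three estimates}
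The first estimate takes the place of the spectral gap. Differential inequalities are
understood for almost every time.

\begin{lem}\label{lem:L1}
We have
\[
\frac{d\Lambda}{dt}\le-(1-2\eps)\Lambda+C\|w\|_{H^2}+C\|h\|_{H^1_k}\|z\|_{H^2}.
\]
\end{lem}

\begin{proof}
Using $rh=m'$, $rV'=-n$ and $rz'=rw'-m$, we write \eqref{eq:m} as
\[
r\,\partial_tm=r^2h'+\tfrac12r^2m'+(nm'+rGm)-r^2(Gw'+hz').
\]
Since $k>3$, each term on the right is continuous in time with values in $L^1(dr)$.
Hence $\Lambda$ is locally Lipschitz, and $d\Lambda/dt$ is the integral of the right
side against $\sign(m)\,dr$.

The first term has a nonpositive contribution (Kato's inequality). Indeed, for
$\beta(s):=\sqrt{s^2+\eta^2}$,
\[
\int_0^\infty\beta'(m)\,r^2h'\,dr
=-\int_0^\infty\beta''(m)\,r^3h^2\,dr-2\int_0^\infty(\beta(m))'\,dr\le0,
\]
because $r^2h$ and $m$ vanish at $0$ and at $\infty$, and we let $\eta\to0$. The second
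term contributes $\frac12\int_0^\infty r^2|m|'\,dr=-\Lambda$. By \eqref{eq:profile}, the
third one contributes
\[
\int_0^\infty\bigl(n|m|'+rG|m|\bigr)\,dr=\int_0^\infty(rG-n')\,|m|\,dr
=\frac\eps2\int_0^\infty n\,|m|\,r\,dr\le2\eps\Lambda .
\]
The last one contributes at most
$\|G\|_{L^2_1}\|\nabla w\|_2+\|h\|_{L^2_1}\|\nabla z\|_2$.
\end{proof}

The second estimate passes from $\Lambda$ to the norm of the theorem.

\begin{lem}\label{lem:H1}
There is $\theta=\theta(M,k)\in(0,1/8]$ such that, if $\eps\le\theta$ and
$\|z\|_{H^2}\le\theta$, then
\[
\frac{d}{dt}\|h\|_{H^1_k}^2\le-\frac32\|h\|_{H^1_k}^2+C\Lambda^2+C\|w\|_{H^2}^2 .
\]
\end{lem}

\begin{proof}
With $\omega:=\la x\ra^{2k}$, integration by parts gives
\[
\int(Lh)\,h\,\omega=-\int|\nabla h|^2\omega
+\int h^2\bigl(\tfrac12\Delta\omega+\tfrac12\omega-\tfrac14x\cdot\nabla\omega\bigr),
\]
and the last bracket is at most $(\frac{1-k}2+C\la x\ra^{-2})\,\omega$. We apply this
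to $h$ and to $\partial_ih$, noting that $\partial_iL=(L+\frac12)\partial_i$, and we
integrate by parts once in the source term. Since $k>3$,
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\|h\|_{H^1_k}^2\le-\|h\|_{H^2_k}^2+C\|h\|_{H^1_{k-1}}^2
+C\|\nabla\cdot R\|_{L^2_k}\|h\|_{H^2_k}.
\end{equation}
This is an estimate for the linear operator $\partial_t-L$, so its integrated form
extends by density to data in $H^1_k$ and sources in $L^2(0,T;L^2_k)$.

By Lemma~\ref{lem:profile} and \eqref{eq:phi},
\[
\|\nabla\cdot(h\nabla V+G\nabla z)\|_{L^2_k}
\le2\eps\|h\|_{L^2_k}+C\|h\|_{H^1_{k-1}}+C\|w\|_{H^2}.
\]
By Ladyzhenskaya's inequality and the embedding $W^{1,4}\subset L^\infty$,
\begin{equation}\label{eq:bilinear}
\begin{aligned}
\|\nabla\cdot(h\nabla z)\|_{L^2_k}
&\le\|\nabla h\|_{L^4_k}\|\nabla z\|_4+\|h\|_{L^\infty_k}\|\Delta z\|_2\\
&\le C\|h\|_{H^1_k}^{1/2}\|h\|_{H^2_k}^{1/2}\|z\|_{H^2}.
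\end{aligned}
\end{equation}
So, for small $\theta$, the right side of \eqref{eq:energy} is at most
\[
-\tfrac78\|h\|_{H^2_k}^2+C_1\|h\|_{H^1_{k-1}}^2+C\|w\|_{H^2}^2 .
\]
It remains to see that
$C_1\|h\|_{H^1_{k-1}}^2\le\frac18\|h\|_{H^2_k}^2+C\Lambda^2$ for all radial $h\in H^2_k$
with $\int h=0$. Otherwise there would be a sequence of such functions, bounded in
$H^2_k$ and of norm $1$ in $H^1_{k-1}$, along which $\Lambda\to0$. By Rellich's theorem
a subsequence converges in $H^1_{k-1}$. By Fatou's lemma the limit has $m=0$, so it
vanishes, a contradiction.
\end{proof}

The third estimate shows that the effect of the perturbation on $w$ is small.

\begin{lem}\label{lem:w}
If $\|h\|_{H^1_k}\le1$ on $[0,t]$, then
\[
e^{t/2}\|w(t)\|_{H^2}\le C\|w(0)\|_{H^2}
+C\eps^{1/4}\sup_{0\le s\le t}e^{s/2}\Nt(h(s),z(s))\Nt .
\]
\end{lem}

\begin{proof}
We first bound the source. Writing
$\int_r^\infty R\,ds=\int_1^\infty rR(\lambda r)\,d\lambda$, Minkowski's inequality
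gives $\|S-h\|_{4/3}\le\frac23\|\,|x|R\,\|_{4/3}$. Also $\nabla S=\nabla h-R$. By
Lemma~\ref{lem:profile} and H\"older's inequality,
\[
\|S\|_{W^{1,4/3}}\le C\|h\|_{W^{1,4/3}}+C\|G+h\|_{L^2_1}\|\nabla z\|_4
\le C\,\Nt(h,z)\Nt .
\]
Next, the semigroup of $\frac1\eps\Delta+\frac12x\cdot\nabla$ is explicit:
\[
\TT(t)\psi(x)=(e^{\sigma\Delta}\psi)(e^{t/2}x),\qquad\sigma:=(e^t-1)/\eps .
\]
Since $e^t\le1+\sigma$, for $i=0,1,2$ we have
$e^{t/2}\|\nabla^i\TT(t)\psi\|_2\le(1+\sigma)^{i/2}\|\nabla^ie^{\sigma\Delta}\psi\|_2$.
We use the heat kernel bound
$\|\nabla^ie^{\sigma\Delta}\psi\|_2\le C\sigma^{1/2-1/p-i/2}\|\psi\|_p$ with $p=2$ and
$p=4/3$, putting the available derivatives on $\psi$ when $\sigma\le1$. This yields
\[
e^{t/2}\|\TT(t)\psi\|_{H^2}\le C\|\psi\|_{H^2},\qquad
e^{t/2}\|\TT(t)\psi\|_{H^2}\le C(\sigma^{-1/4}+\sigma^{-3/4})\|\psi\|_{W^{1,4/3}} .
\]
As $\int_0^\infty(\sigma^{-1/4}+\sigma^{-3/4})\,dt\le C\eps^{1/4}$, the lemma follows
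from Duhamel's formula $w(t)=\TT(t)w(0)+\int_0^t\TT(t-s)S(s)\,ds$ for \eqref{eq:w}.
\end{proof}

\section{Nonlinear exponential stability - Proof of Theorem~\ref{theo:stab}}
\label{sec:nl}

For $T<T^*$ and a function $a(t)\ge0$, let $[a]:=\sup_{0\le t\le T}e^{t/2}a(t)$. The
quantity
\[
E=E(T):=\bigl[\,\Nt(h,z)\Nt\,\bigr]
\]
is continuous in $T$, and $E(0)=\delta$. Assume that $\eps\le\theta$ and
$E(T)\le\theta$. We apply Lemma~\ref{lem:w}, and then we integrate the inequalities of
Lemmas~\ref{lem:L1} and \ref{lem:H1}. Both damp their norm at a rate at least
$3/4>1/2$. With \eqref{eq:phi} for the initial values, we obtain
\begin{align*}
\bigl[\|w\|_{H^2}\bigr]&\le C\delta+C\eps^{1/4}E,\\
[\Lambda]&\le C\delta+C\bigl[\|w\|_{H^2}\bigr]+CE^2,\\
\bigl[\|h\|_{H^1_k}\bigr]&\le C\delta+C[\Lambda]+C\bigl[\|w\|_{H^2}\bigr].
\end{align*}
Since $\|z\|_{H^2}\le\|w\|_{H^2}+C\|h\|_{H^1_k}$, there is $C_*=C_*(M,k)\ge1$ such that
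\[
E\le C_*\bigl(\delta+\eps^{1/4}E+E^2\bigr).
\]
Set $\rho:=\min(\theta,1/(4C_*))$, $\eps^*:=\rho^4$ and $\delta^*:=\rho/(4C_*)$. If
$\eps<\eps^*$ and $\delta\le\delta^*$, then $E(0)<\rho$, and
\[
E(T)\le\rho\quad\Longrightarrow\quad E(T)\le2C_*\delta\le\rho/2 .
\]
By continuity, $E(T)\le2C_*\delta$ for all $T<T^*$. In particular $(g,v)$ stays bounded
in $H^1_k\times H^2$, so that $T^*=\infty$. This proves the theorem. \qed

\appendix

\section{Local strong solutions}\label{app:local}

We recall the standard construction used in Section~\ref{sec:self}. Here $\alpha=0$,
$k>3$, and the constants may depend on $\eps$.

\begin{lem}
For $(g_0,v_0)\in H^1_k\times H^2$, the system \eqref{eq:resc} has a unique maximal
solution
\[
(g,v)\in C([0,T^*);H^1_k\times H^2),\qquad g\in L^2_{loc}([0,T^*);H^2_k).
\]
It conserves the mass and is radial if the datum is. If it stays bounded in
$H^1_k\times H^2$, then $T^*=\infty$. Through \eqref{eq:change}, it coincides with any
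weak solution having the same datum.
\end{lem}

\begin{proof}
By \eqref{eq:change} we may work with \eqref{eq:KS}. For $\tau\le1$ let
$X:=C([0,\tau];H^1_k)\cap L^2(0,\tau;H^2_k)$ and $Y:=C([0,\tau];H^2)$. Given
$(f,u)\in X\times Y$, solve
\[
(\partial_t-\Delta)\tilde f=-\nabla\cdot(f\nabla u),\qquad
(\eps\partial_t-\Delta)\tilde u=f,\qquad(\tilde f,\tilde u)(0)=(g_0,v_0).
\]
The energy estimates for the heat equation and \eqref{eq:bilinear} give
\[
\|\tilde f\|_X\le C\|g_0\|_{H^1_k}+C\tau^{1/4}\|f\|_X\|u\|_Y,\qquad
\|\tilde u\|_Y\le C\|v_0\|_{H^2}+C\tau^{1/2}\|f\|_X,
\]
and the corresponding bounds for differences. The map
$(f,u)\mapsto(\tilde f,\tilde u)$ is thus a contraction of a ball, for a time $\tau$
which depends only on $\eps$, $k$ and a bound on $\Nt(g_0,v_0)\Nt$. This gives existence
and the continuation criterion. Integrating the first equation gives the conservation
of mass. Proposition~\ref{prop:uniq} gives uniqueness, hence radial symmetry, and
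together with Proposition~\ref{prop:L2} it gives the last assertion.
\end{proof}

\end{document}
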